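\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Residual finiteness and cyclic hierarchies]
{Residual finiteness of balanced groups with a cyclic hierarchy is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be obtained from free groups, or more generally from torsion-free hyperbolic virtually special groups, by finitely many amalgams and HNN extensions over cyclic subgroups. We show that the following are equivalent: $G$ is balanced and residually finite; cyclic subgroups of $G$ are separable; products of two cyclic subgroups are separable; $G$ carries a class function that behaves on abelian subgroups like the greatest common divisor of coordinates. When the initial groups are free, we give an algorithm that decides these conditions. This extends the criteria of Wise and of Hoda, Wise and Woodhouse from a single graph of groups to hierarchies of arbitrary length.
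\end{abstract}

\maketitle

\section{Introduction}

Residual finiteness has been a test question for one-relator groups since Baumslag and Solitar \cite{BS62} found the first examples without it. Meskin \cite{Me72} determined which Baumslag-Solitar groups are residually finite, and Baumslag \cite{Ba69} gave a non-cyclic one-relator group with only cyclic finite quotients. In the positive direction, Wise \cite{Wi21} proved that one-relator groups with torsion are virtually special, and the preprint \cite{OA26} does the same for all hyperbolic one-relator groups. Kharlampovich and Miasnikov \cite{KM26a} have since shown that a torsion-free one-relator group is hyperbolic relative to the least malnormal family carrying its Baumslag-Solitar subgroups. No general criterion for residual finiteness is known to us once such subgroups are present; see \cite{LN25} for the history. Many of the standard examples of this kind are built by splitting repeatedly over cyclic subgroups.

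We say that a group has a \emph{cyclic hierarchy} if it lies in the smallest class that contains the torsion-free hyperbolic virtually compact special groups and is closed under amalgams and HNN extensions over trivial or infinite cyclic subgroups. For instance, suppose that $\gen{a,b\mid r(a,b)}$ has a cyclic hierarchy and that $a,b\neq1$ in this group. Then so do
$$\gen{a,b\mid r(a^p,b)}\quad(p\ne0)\qquad\text{and}\qquad\gen{a,t\mid r(a,t^{-1}at)}.$$
The class contains the examples of \cite{BS62,Ba69}, the hydra groups \cite{DR13} and the groups of Gardam and Woodhouse \cite{GW19}. This note concerns the following question.

\begin{ques}\label{q:main}
Let $G$ be a group with a cyclic hierarchy.
\begin{enumerate}
\item[(a)] When is $G$ residually finite?
\item[(b)] When are the cyclic subgroups of $G$ separable?
\item[(c)] Can these properties be decided from the hierarchy?
\end{enumerate}
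\end{ques}

The answers we know of treat one graph of groups. For free vertex groups, Wise \cite{Wi00} proved that $G$ is subgroup separable exactly when it is balanced, and Abgrall and Munro \cite{AM25} characterized residual finiteness. For vertex groups $\Z^2$, Hoda, Wise and Woodhouse \cite{HWW20} characterized residual finiteness by a primitivity condition, and gave an algorithm when there is one vertex. A longer hierarchy brings a new difficulty. An element that is hyperbolic in one splitting may later be identified with an elliptic one, so the two must have equal orders in finite quotients. The usual method first maps onto a graph of finite groups \cite{Ba63} and then applies omnipotence \cite{Wi00}. But the omnipotence constant for the hyperbolic element depends on the order already chosen for the elliptic one.

We answer (b), and decide it when the initial groups are free. We do the same for (a) when $G$ is balanced. We do not settle (a) for unbalanced groups, nor the problem for arbitrary one-relator groups.

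A subset of a group is \emph{separable} if it is closed in the profinite topology. A torsion-free group is \emph{balanced} if $g^{-1}z^ag=z^b$ with $z\ne1$ implies $|a|=|b|$. Our criterion uses the following notion.

\begin{defn}[Content function]
A \emph{content function} on a torsion-free group $G$ is a map $\nu\colon G\to\Q_{\ge0}$ such that:
\begin{enumerate}
\item $\nu(g)>0$ for $g\ne1$, and $\nu(h^{-1}g^kh)=|k|\nu(g)$ for all $g,h\in G$ and $k\in\Z$;
\item for each subgroup $A\cong\Z^2$ there is an injective homomorphism $\lambda\colon A\to\Q^2$ with $\nu|_A=\gcd\circ\lambda$.
\end{enumerate}
Here $\gcd(x,y)$ is the non-negative generator of $\Z x+\Z y\le\Q$.
\end{defn}

\noindent\textbf{Notations.} The trivial group counts as cyclic. For a group $G$ acting on a tree, $G_e$ is the stabilizer of an edge $e$. An \emph{axis} is the axis of some hyperbolic element. We write $E(\ell)$ and $F(\ell)$ for the setwise and pointwise stabilizers of an axis $\ell$.

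\begin{thm}\label{thm:main}
For a group $G$ with a cyclic hierarchy, the following are equivalent.
\begin{enumerate}
\item $G$ is balanced and residually finite.
\item Every cyclic subgroup of $G$ is separable.
\item Every product of two cyclic subgroups of $G$ is separable.
\item $G$ has a content function.
\end{enumerate}
Moreover, let $\nu$ be a content function and $S\subset G\setminus\{1\}$ a finite set. For all large $n$, there is a finite quotient of $G$ in which each $s\in S$ has order exactly $n!/\nu(s)$.
\end{thm}

\begin{thm}\label{thm:alg}
There is an algorithm which, given a construction of $G$ from finitely generated free groups by amalgams and HNN extensions over cyclic subgroups, decides whether the conditions of Theorem~\ref{thm:main} hold. In particular, residual finiteness is decidable for the balanced groups given in this way.
\end{thm}

In one case the criterion holds automatically.

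\begin{cor}\label{cor:roots}
A balanced group with a cyclic hierarchy and unique roots is residually finite.
\end{cor}

In Sect.~\ref{s:axes} we reduce to towers of HNN extensions and describe their axes. In Sect.~\ref{s:content} we express the existence of a content function by finitely many conditions of the type introduced in \cite{HWW20}, and derive them from residual finiteness. Sects.~\ref{s:double} and \ref{s:orders} prove the converse by induction along the tower. The difficulty above is overcome by small cancellation: if the edge groups have order about $N$, the relators we need have length about $N$, while their pieces have length $O(\log N)$. Sect.~\ref{s:alg} gives the algorithm, and Sect.~\ref{s:end} completes the proofs and lists some questions.

\section{Towers of HNN extensions and their axes}\label{s:axes}

A \emph{tower} is a chain $G_0<G_1<\dots<G_m$ in which $G_0$ is torsion-free, hyperbolic and virtually compact special, and
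\begin{equation}\label{eq:tower}
G_j=\gen{G_{j-1},t_j\mid t_j^{-1}u_jt_j=v_j},\qquad u_j,v_j\in G_{j-1}\setminus\{1\}.
\end{equation}
We also call $G_m$ a tower. Each $G_j$ is finitely generated and torsion-free. For $j\geq1$, the words elliptic, hyperbolic and axis in $G_j$ refer to the Bass-Serre tree of \eqref{eq:tower}.

\begin{lem}\label{lem:tower}
If $G$ has a cyclic hierarchy, then $G*\Phi$ is a tower for some free group $\Phi$ of finite rank. If $G$ is residually finite, is balanced, or has unique roots, then the same holds for $G*\Phi$. Every content function on $G$ extends to $G*\Phi$.
\end{lem}

\begin{proof}
A free product of two towers is a tower over the free product of their bases. The HNN extension of $U*V$ that conjugates $C\le U$ to $C\le V$ is isomorphic to $(U*_CV)*\Z$. The first assertion follows by induction on the hierarchy.

Free products preserve residual finiteness. The subgroup $G$ is malnormal in $G*\Phi$, and an element not conjugate into $G$ lies in a unique maximal cyclic subgroup, which is malnormal. This gives the assertions on balance and roots. To extend a content function, give the generators of these maximal cyclic subgroups the value $1$.
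\end{proof}

We shall use the following observation for two different actions.

\begin{lem}\label{lem:overlap}
Let $g,g'$ be hyperbolic isometries of a tree with the same translation length $\tau$ and with axes $\ell,\ell'$. Suppose that every element of $\gen{g,g'}$ fixing a segment of $\ell$ of length $D$ fixes $\ell$ pointwise. If $\ell\cap\ell'$ has length at least $D+\tau$, then $\ell=\ell'$.
\end{lem}

\begin{proof}
After inverting $g'$ if necessary, both elements translate $\ell\cap\ell'$ in the same direction. Then $g'^{-1}g$ fixes a segment of $\ell$ of length $D$, and hence fixes $\ell$. So $g'$ acts on $\ell$ as $g$ does.
\end{proof}

\begin{lem}\label{lem:axes}
Let $G=\gen{H,t\mid t^{-1}ut=v}$ be torsion-free and balanced, where $u,v\ne1$, and let $\ell$ be an axis.
\begin{enumerate}
\item If $F(\ell)=1$, then $E(\ell)\cong\Z$. Otherwise $E(\ell)$ is $\Z^2$ or the Klein bottle group.
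\item Some finite segment of $\ell$ has pointwise stabilizer $F(\ell)$.
\item For any finite set of axes there is $L\geq1$ such that two $G$-translates of these axes that share a segment of length $L$ are equal.
\end{enumerate}
\end{lem}

\begin{proof}
The group $F(\ell)$ is cyclic, and $E(\ell)/F(\ell)$ is infinite cyclic or infinite dihedral. Since $G$ is torsion-free, (1) follows.

Let $g$ have axis $\ell$, let $e$ be an edge of $\ell$, and write $G_e=\gen z$. If $G_e\cap G_{ge}=1$, then (2) is clear. Otherwise $gz^ag^{-1}=z^{\pm a}$ for some $a\ne0$, because $G$ is balanced. Then $z^a$ fixes every $g^ie$, so $F(\ell)$ has finite index in $G_e$. It is the intersection of the stabilizers of the segments of $\ell$ containing $e$, and hence equals one of them.

Every sufficiently long segment of $\ell$ contains a $\gen g$-translate of the segment in (2). For (3), choose hyperbolic elements with the given axes and a common translation length, and apply Lemma~\ref{lem:overlap}.
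\end{proof}

\section{Content functions and their necessity}\label{s:content}

Let $E$ be $\Z$, $\Z^2$ or the Klein bottle group. We write $A(E)$ for $E$ in the first two cases, and for the subgroup $\Z^2$ of index two in the third. Then $A(E)$ is its own centralizer in $E$, and contains all squares and all subgroups isomorphic to $\Z^2$.

A lattice in $A(E)\otimes\Q$ that is invariant under conjugation by $E$ defines a content function on $E$. On $A(E)$ we take the greatest common divisor of the coordinates in a basis of the lattice, and elsewhere we put $\nu(g)=\nu(g^2)/2$. Every content function on $E$ arises in this way, the lattice being the set of vectors of integral content.

\begin{lem}\label{lem:lattice}
Let $s_1,\dots,s_k\in E\setminus\{1\}$ and $\omega_1,\dots,\omega_k\in\Q_{>0}$. Let $\Omega\subset A(E)\otimes\Q$ be the finite set of $E$-conjugates of the vectors $s_i^2\otimes\frac1{2\omega_i}$. There is a content function on $E$ with $\nu(s_i)=\omega_i$ for all $i$ if and only if every member of $\Omega$ is primitive in the subgroup generated by $\Omega$.
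\end{lem}

\begin{proof}
We need an invariant lattice in which all members of $\Omega$ are primitive. If one exists, they are also primitive in the subgroup they generate. Conversely, this subgroup is invariant, and it is a suitable lattice if it has full rank. If it does not, add generators of invariant complementary lines. These exist because $E$ acts through a group of order at most two.
\end{proof}

In particular, any positive rational value can be prescribed on a generator of a non-trivial normal cyclic subgroup of $E$.

\begin{lem}\label{lem:extend}
Let $G=\gen{H,t\mid t^{-1}ut=v}$, and let $\nu$ be a content function on $H$ with $\nu(u)=\nu(v)>0$. Then $G$ is balanced, and $\nu$ extends to a class function on the elliptic elements. Choose one axis $\ell$ in each orbit, and a content function on $E(\ell)$ that agrees with $\nu$ on $F(\ell)$. Such choices exist, and they extend $\nu$ to a content function on $G$.
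\end{lem}

\begin{proof}
If $g$ fixes the vertex $hH$, put $\nu(g)=\nu(h^{-1}gh)$. Adjacent fixed vertices give the same value, since $\nu(u^k)=\nu(v^k)$. The fixed set of $g$ is connected, so $\nu(g)$ is well defined. This function on elliptic elements, and translation length on hyperbolic elements, show that $G$ is balanced.

The choices exist by Lemmas~\ref{lem:axes} and \ref{lem:lattice}. The square of an elliptic element of $E(\ell)$ lies in $F(\ell)$, so the chosen function agrees with $\nu$ on all elliptic elements of $E(\ell)$. A hyperbolic element has a unique axis, so transporting the choices by conjugation gives a well-defined homogeneous class function. Finally, a subgroup $\Z^2$ either fixes a vertex or preserves an axis.
\end{proof}

Now let $G=G_m$ be a tower with $G_{m-1}$ balanced. We attach finite data to it. For each $j$ and each $s\in\{u_j,v_j\}$, conjugate $s$ inside $G_{j-1}$ to an element $s^*$ that lies in $G_0$ or is a hyperbolic element of some $G_i$ with $1\le i<j$. In the first case $s^*$ lies in a maximal cyclic subgroup of $G_0$, which we say has \emph{level} $0$. In the second case it lies in the stabilizer in $G_i$ of its axis, which has level $i$. Choose the conjugates so that two of these subgroups of level $i$ are equal whenever they are conjugate in $G_i$. Call the resulting groups $E_1,\dots,E_k$.

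For unknown weights $w_1,\dots,w_m\in\Q_{>0}$, we \emph{mark} the following elements and prescribe their values.
\begin{itemize}
\item The elements $u_j^*$ and $v_j^*$ receive the value $w_j$.
\item If $E_r=E(\ell)$ has level $i\ge1$ and $F(\ell)\ne1$, then a generator of $F(\ell)$ is conjugate in $G_i$ to $u_i^{\pm b}$ for some $b\ge1$. It receives the value $bw_i$.
\end{itemize}
The weights are \emph{admissible} if each $E_r$ has a content function that takes the prescribed values on its marks.

\begin{prop}\label{prop:weights}
The tower $G$ has a content function if and only if admissible weights exist.
\end{prop}

\begin{proof}
Given $\nu$, take $w_j=\nu(u_j)$. Conversely, fix admissible weights and corresponding functions on the groups $E_r$. We build $\nu$ on $G_0,G_1,\dots$ in turn, so that on $G_j$ it extends the given functions of level at most $j$. In $G_0$, every non-trivial element lies in a unique maximal cyclic subgroup, and this subgroup is malnormal. So we may choose the values on the conjugacy classes of these subgroups freely.

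Suppose that $\nu$ is defined on $G_{j-1}$. Then $\nu(u_j)=w_j=\nu(v_j)$. The given functions of level $j$ agree with $\nu$ on the groups $F(\ell)$, by the second kind of mark. So Lemma~\ref{lem:extend} gives the required extension to $G_j$.
\end{proof}

The next proof uses the observation, going back to Long \cite{Lo87}, that maximal abelian subgroups of a residually finite group are separable.

\begin{prop}\label{prop:necessary}
Let $G$ be a balanced tower. If $G$ is residually finite or has unique roots, then it has a content function.
\end{prop}

\begin{proof}
Suppose that $E_r$ is non-cyclic and has level $i$, and put $A_r=A(E_r)$. We claim that $A_r$ is its own centralizer in $G$. For $j>i$, it fixes the vertex $G_{j-1}$ in the tree of $G_j$ and fixes no edge. So its centralizer in $G_j$ lies in $G_{j-1}$. Its centralizer in $G_i$ preserves the axis, so it lies in $E_r$. The claim follows.

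Let $K$ be a normal subgroup of finite index in $G$, to be chosen below. For non-cyclic $E_r$, the invariant lattice $K\cap A_r$ defines a content function $\nu_r$ on $E_r$.

Call two non-trivial elements \emph{related} if they have conjugate non-zero powers. Since $G$ is balanced, each class of related elements carries a positive rational function satisfying $\phi(h^{-1}g^kh)=|k|\phi(g)$ for $k\ne0$, and it is unique up to a scalar. It suffices to choose the scalars so that $\phi=\nu_r$ on all marks in the non-cyclic $E_r$. The weights $w_j=\phi(u_j)$ are then admissible, because $\phi$ restricts to a content function on each cyclic $E_r$.

So let $s\in E_r$ and $s'\in E_{r'}$ be related marks in non-cyclic groups. We must arrange that they call for the same scalar. Conjugate $E_{r'}$ so that $s$ and $s'$ have a common non-zero power, and denote the conjugate of $A_{r'}$ by $A'$. Since $K$ is normal, the transported function is defined by $K\cap A'$. Let $\gen y\le A_r$ and $\gen{y'}\le A'$ be the maximal cyclic subgroups of these two groups that contain $s^2$ and $s'^2$. Put $I=\gen y\cap\gen{y'}\ne1$. It is enough to have
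\begin{equation}\label{eq:sameline}
K\cap\gen y=K\cap\gen{y'},
\end{equation}
since a generator of this group is then primitive in both lattices.

If $y^i\notin I$, then $y^i\notin A'$, so $[y^i,x]\ne1$ for some $x\in A'$. If $G$ is residually finite, choose $K$ to avoid one such commutator for each non-trivial coset of $I$ in $\gen y$. As $I$ commutes with $A'$, this gives $K\cap\gen y\le I$. In the same way we arrange $K\cap\gen{y'}\le I$, and \eqref{eq:sameline} follows. There are finitely many pairs of marks, so one $K$ serves for all.

If $G$ has unique roots, then $A'$ commutes with $y$ because it commutes with a power of $y$. Thus $y\in\gen{y'}$, and symmetrically $y'\in\gen y$. So \eqref{eq:sameline} holds with $K=G$.
\end{proof}

\section{Separability of products of two cyclic subgroups}\label{s:double}

For a group with a content function $\nu$, consider two properties.
\begin{enumerate}
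\item[(D)] Every product of two cyclic subgroups is separable.
\item[(O)] For every finite set $S$ of non-trivial elements and all large $n$, there is a finite quotient in which each $s\in S$ has order $n!/\nu(s)$.
\end{enumerate}
In this section and the next,
$$G=\gen{H,t\mid t^{-1}ut=v},\qquad u,v\neq1,$$
is a finitely generated torsion-free group with Bass-Serre tree $T$ and a content function $\nu$. We assume that $H$ is finitely generated and satisfies (D) and (O) for $\nu|_H$. We shall prove that $G$ satisfies them too. Note that $G$ is balanced and that $\nu(u)=\nu(v)$.

Fix a finite set $S_0\subset H\setminus\{1\}$ containing $u$ and $v$, and write $N=n!$. Let $Q_n$ be the image of $H$ in the product of a quotient given by (O) for $S_0$ and all quotients of $H$ of order at most $n/2$. For large $n$, the number $\lfloor n/2\rfloor!$ divides $N/\nu(s)$ for each $s\in S_0$. So $s$ still has order $N/\nu(s)$ in $Q_n$. Also, any given finite quotient of $H$ factors through $Q_n$ for all large $n$.

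Since $u$ and $v$ have the same order in $Q_n$, the group $G$ maps onto the virtually free group
$$\Gamma_n=\gen{Q_n,t\mid t^{-1}\bar ut=\bar v}.$$
There is an equivariant map from $T$ to the tree $T_n$ of $\Gamma_n$. Bars denote images. The stabilizer of $\bar e$ is the image of $G_e$, and is cyclic of order $N/\nu(u)$.

The subgroups $\gen u$ and $\gen v$ are separable in $H$, so a given Britton-reduced word remains reduced in $\Gamma_n$ for large $n$. Hence a given finite subtree of $T$ embeds in $T_n$ for large $n$. By periodicity, the axis of a given hyperbolic element $g$ then maps isometrically onto the axis of $\bar g$.

\begin{lem}\label{lem:elliptic}
Let $a,b,c\in G$, with $a$ and $b$ elliptic. If $\bar c\in\gen{\bar a}\gen{\bar b}$ in $\Gamma_n$ for infinitely many $n$, then $c\in\gen a\gen b$.
\end{lem}

\begin{proof}
Conjugating $a$ and $b$ separately into $H$, we are led to an equation $a^ipb^j=q$ with $a,b\in H$ and $p,q\in G$. Write $p$ and $q$ in reduced form. These forms stay reduced in $\Gamma_n$ for large $n$, so they have the same sequence of stable letters:
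$$p=p_0t^{\varepsilon_1}p_1\cdots t^{\varepsilon_k}p_k,\qquad q=q_0t^{\varepsilon_1}q_1\cdots t^{\varepsilon_k}q_k.$$
Put $(z_r,z_r')=(u,v)$ if $\varepsilon_r=1$, and $(z_r,z_r')=(v,u)$ otherwise. By the normal form theorem, the equation holds in $G$, or in $\Gamma_n$, exactly when there are integers $m_r$ such that
\begin{equation}\label{eq:chain}
\begin{gathered}
a^ip_0=q_0z_1^{m_1},\qquad (z_k')^{m_k}p_kb^j=q_k,\\
(z_r')^{m_r}p_r=q_rz_{r+1}^{m_{r+1}}\quad(0<r<k)
\end{gathered}
\end{equation}
in $H$, or in $Q_n$, respectively. For $k=0$ there is the single equation $a^ip_0b^j=q_0$.

Regard $(i,m_1,\dots,m_k,j)$ as a vector in $\Z^{k+2}$. Let $C_0,\dots,C_k$ be the solution sets in $H$ of the individual equations. Each is empty or a coset of a subgroup.

Fix $d\ge1$. For one equation, the existence of a solution in a specified residue class modulo $d$ means that a certain element lies in a translate of a product of two cyclic subgroups of $H$. By (D), for large $n$, every solution of this equation in $Q_n$ is therefore congruent modulo $d$ to a solution in $H$. Thus the sets $C_r$ are non-empty and have a common point modulo $d$, for every $d$.

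Write $C_r=c_r+B_r$, and let $\Delta$ be the diagonal in $(\Z^{k+2})^{k+1}$. We have shown that $(c_0,\dots,c_k)$ lies in the profinite closure of $\Delta+\prod_rB_r$. Subgroups of a finitely generated abelian group are separable, so it lies in this subgroup. Hence $\bigcap_rC_r\ne\emptyset$.
\end{proof}

\begin{cor}\label{cor:segments}
The following hold for all large $n$.
\begin{enumerate}
\item Given oriented segments $\sigma,\sigma'$ of positive length in different $G$-orbits, $\bar\sigma$ and $\bar\sigma'$ lie in different $\Gamma_n$-orbits.
\item Given $d\ge1$ and edges $e,f$ with $G_e=\gen z$ and $G_e\cap G_f=1$, the common stabilizer of $\bar e$ and $\bar f$ lies in $\gen{\bar z^d}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose that the images lie in one orbit for infinitely many $n$. Both trees have two orbits of oriented edges. So we may assume that $\sigma$ and $\sigma'$ start with the same oriented edge $e$, and end with oriented edges $f$ and $pf$ for some $p\in G$. Then $\bar p\in\overline{G_e}\,\overline{G_f}$ for infinitely many $n$. Lemma~\ref{lem:elliptic} gives $p\in G_eG_f$, so an element of $G_e$ carries $\sigma$ to $\sigma'$.

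(2) For $0<r<d$ we have $z^r\notin\gen{z^d}G_f$. Apply Lemma~\ref{lem:elliptic} to these finitely many elements.
\end{proof}

We need the following result on hyperbolic groups. It applies in particular to finitely generated virtually free groups.

\begin{thm}[\cite{HW08,Mi06}]\label{thm:products}
In a hyperbolic virtually compact special group, every product of finitely many quasiconvex subgroups is separable.
\end{thm}

\begin{prop}\label{prop:D}
The group $G$ satisfies \textup{(D)}.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:products} for $\Gamma_n$, it is enough to prove Lemma~\ref{lem:elliptic} without assuming that $a$ and $b$ are elliptic. Suppose that $\bar c=\bar a^{i_n}\bar b^{j_n}$ for infinitely many $n$. Taking inverses if necessary, we may assume that $b$ is hyperbolic, with axis $\ell_b$.

\emph{Case 1: $a$ is elliptic, or its axis $\ell_a$ differs from $\ell_b$.} We first show that $j_n$ is bounded. If $a$ fixes a vertex $x$, then
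$$d(\bar x,\bar b^{j_n}\bar x)=d(\bar x,\bar c\bar x)\le d(x,cx),$$
which bounds $j_n$. If $a$ is hyperbolic, take $x\in\ell_b$. Then
$$d(\bar b^{j_n}\bar x,\bar\ell_a)=d(\bar c\bar x,\bar\ell_a)\le d(cx,\ell_a).$$
By Lemma~\ref{lem:axes}(3), $\ell_a\cap\ell_b$ is bounded or empty. So the subtree spanned by the two axes embeds in $T_n$ for large $n$, and again $j_n$ is bounded.

Pass to a subsequence with $j_n=j$. If $a$ is elliptic, Lemma~\ref{lem:elliptic} gives $cb^{-j}\in\gen a$. If $a$ is hyperbolic, then $i_n$ is bounded too, and we may take $i_n=i$. The same lemma, for trivial subgroups, gives $c=a^ib^j$.

\emph{Case 2: $a$ and $b$ have the same axis $\ell$.} Choose non-zero even integers $r,s$ with $f=a^rb^{-s}\in F(\ell)$. The elements $a^r$ and $b^s$ lie in $A(E(\ell))$, so they commute. Hence
$$\gen a\gen b=\bigcup_{0\le i<|r|}a^i\gen f\gen b.$$
Since $f$ is elliptic, Case 1 applies to each member of this finite union.
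\end{proof}

\section{Finite quotients with prescribed orders}\label{s:orders}

We use two known results. The first is Greendlinger's lemma for HNN extensions \cite{SS74}, \cite[Chapter V, Section 11]{LS77}. It says that if a symmetrized set of relators satisfies $C'(\kappa)$ with $\kappa\le1/6$, then every non-trivial element of its normal closure has a reduced form containing more than the proportion $1-3\kappa$ of a relator.

The second is that a group acting properly and cocompactly on a simply connected $C'(1/6)$ polygonal complex is residually finite. Indeed, such a group is hyperbolic, Wise's walls \cite{Wi04} give it a proper cocompact action on a CAT(0) cube complex, and it is virtually special by Agol's theorem \cite{Ag13}.

\begin{lem}\label{lem:sc}
Let $\Gamma$ be an HNN extension of a finite group $Q$, and let $\mathcal L$ be a $\Gamma$-invariant family of lines in its Bass-Serre tree $X$, with finitely many orbits. For $\ell\in\mathcal L$, let $R_\ell\le\Gamma$ be an infinite cyclic group of translations of $\ell$, with $R_{\gamma\ell}=\gamma R_\ell\gamma^{-1}$. Suppose that distinct lines of $\mathcal L$ meet in length at most $P$, and that the generator of each $R_\ell$ has translation length at least $100(P+1)$. Then $\Gamma$ has a finite quotient that is injective on $Q$ and whose kernel meets each $\Stab(\ell)$ exactly in $R_\ell$.
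\end{lem}

\begin{proof}
Let $\mathcal N$ be the normal subgroup generated by all $R_\ell$. Take as relators the cyclically reduced generators of these groups. If two relators have a common initial part with more than $P$ stable letters, then they have the same axis and the same direction, so they are equal. Thus Greendlinger's lemma applies. It shows that, for $1\ne k\in\mathcal N$ and any vertex $x$, the geodesic $[x,kx]$ contains a segment of some $\ell'\in\mathcal L$ longer than half the translation length of $R_{\ell'}$. In particular $\mathcal N$ acts freely on $X$.

Let $k\in\mathcal N\cap\Stab(\ell)$, and let $x$ be a vertex of $\ell$. After multiplying $k$ by an element of $R_\ell$, we may assume that $d(x,kx)$ is at most half the translation length of $R_\ell$. If $k\ne1$, the line $\ell'$ above meets $\ell$ in length greater than $P$. So $\ell'=\ell$, which is a contradiction. Hence $\mathcal N\cap\Stab(\ell)=R_\ell$.

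Form a complex $Y$ from the graph $\mathcal N\backslash X$ by attaching a disc along $R_\ell\backslash\ell$ for each $\mathcal N$-orbit in $\mathcal L$. It is simply connected, since the groups $R_\ell$ generate $\mathcal N$. A piece in $Y$ lifts to the intersection of two distinct lines of $\mathcal L$, so $Y$ satisfies $C'(1/6)$. The group $\Gamma/\mathcal N$ acts properly and cocompactly on $Y$, and is therefore residually finite. Choose a finite quotient of it that is injective on $Q$ and on the finitely many conjugacy classes of finite groups $\Stab(\ell)/R_\ell$.
\end{proof}

\begin{prop}\label{prop:O}
The group $G$ satisfies \textup{(O)}.
\end{prop}

\begin{proof}
Let $S\subset G\setminus\{1\}$ be finite. After conjugating its elements, we may assume that the elliptic ones lie in $H$ and that the axes $\ell_1,\dots,\ell_k$ of the hyperbolic ones lie in distinct orbits. Include the elliptic elements in $S_0$. In this proof $n$ is always sufficiently large.

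Write $E_i=E(\ell_i)$, $F_i=F(\ell_i)$ and $A_i=A(E_i)$, and put
$$\Lambda_i=\{a\in A_i\mid\nu(a)\in N\Z\}.$$
This is $N$ times the lattice that defines $\nu|_{E_i}$. It is normal and of finite index in $E_i$. For each fixed $d$, it consists of $d$-th powers of elements of $A_i$ when $n$ is large. In particular it acts on $\ell_i$ by translations.

The kernel of $E_i\to\Gamma_n$ lies in $F_i$, because $\ell_i$ embeds in $T_n$. An element $f$ of an edge group dies in $\Gamma_n$ exactly when $\nu(f)\in N\Z$. So this kernel is $F_i\cap\Lambda_i$. Therefore $R_i=\overline{\Lambda_i}$ is an infinite cyclic group of translations of $\bar\ell_i$. Its translation length is a fixed positive multiple of $N$. We verify the hypotheses of Lemma~\ref{lem:sc} in three steps.

\emph{Step 1: distinct translates of the lines $\bar\ell_i$ meet in length $O(\log N)$.} Choose hyperbolic elements $g_i\in E_i$ with a common translation length $\tau$, independent of $n$. Fix $i$ and an edge $e$ of $\bar\ell_i$. Let $B_j\le\Gamma_n$ be the common stabilizer of $e$ and $\bar g_i^{\,j}e$. Then $B_0\ge B_1\ge\cdots$ and $|B_0|=N/\nu(u)$. So $B_j=B_{j+1}$ for some $j\le\log_2(N/\nu(u))$. Since $B_{j+1}\le\bar g_iB_j\bar g_i^{-1}$ and these groups have equal orders, $\bar g_i$ normalizes $B_j$. Hence $B_j$ fixes $\bar\ell_i$ pointwise. It follows that an element fixing any segment of $\bar\ell_i$ of length $(j+1)\tau+1$ fixes $\bar\ell_i$. Now apply Lemma~\ref{lem:overlap}.

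\emph{Step 2: the lines $\bar\ell_i$ lie in distinct orbits, and $\Stab(\bar\ell_i)=\overline{E_i}\widetilde F_i$, where $\widetilde F_i$ is the pointwise stabilizer of $\bar\ell_i$ in $\Gamma_n$.} Take $L$ as in Lemma~\ref{lem:axes}(3), and fix an oriented segment $\sigma\subset\ell_i$ of length $L$. Suppose that $h\bar\ell_i=\bar\ell_j$ with $h\in\Gamma_n$. After multiplying $h$ by a power of $\bar g_j$, we have $h\bar\sigma=\bar\sigma'$ for a segment $\sigma'\subset\ell_j$ from a fixed finite list. By Corollary~\ref{cor:segments}(1), $h_0\sigma=\sigma'$ for some $h_0\in G$. The choice of $L$ gives $i=j$ and $h_0\in E_i$. Then $\bar h_0^{-1}h$ preserves $\bar\ell_i$ and fixes $\bar\sigma$, so it lies in $\widetilde F_i$.

\emph{Step 3: $R_i$ is normal in $\Stab(\bar\ell_i)$.} It is normal in $\overline{E_i}$, so by Step 2 it suffices to show that it centralizes $\widetilde F_i$. This group may be larger than $\overline{F_i}$, but it is cyclic and is normalized by $\overline{E_i}$.

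Suppose first that $F_i\ne1$, and let $b$ be its index in an edge group of $\ell_i$. Then $\overline{F_i}$ has index at most $b$ in $\widetilde F_i$. So the automorphisms of $\widetilde F_i$ that are trivial on $\overline{F_i}$ form a group of order at most $b$. Squares of elements of $E_i$ centralize $F_i$. Hence their $b!$-th powers centralize $\widetilde F_i$, and so does $R_i$.

Suppose now that $F_i=1$. Then $E_i=\gen g$ and $R_i=\gen{\bar g^M}$, where $M=N/\nu(g)$. Fix $d$ such that $d\nu(u)/\nu(g)$ is an integer. By Lemma~\ref{lem:axes}(2) and Corollary~\ref{cor:segments}(2), the order of $\widetilde F_i$ divides $N/(d\nu(u))$, and hence divides $M$. For large $n$, every prime factor of $M$ is at most $n$, and every positive integer up to $n$ divides $M$. Thus $p^{e-1}(p-1)$ divides $M$ whenever the prime power $p^e$ does. So the exponent of $\operatorname{Aut}(\widetilde F_i)$ divides $M$, and $\bar g^M$ centralizes $\widetilde F_i$.

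By Steps 2 and 3, the groups $R_i$ extend equivariantly to all translates of the lines $\bar\ell_i$. By Step 1, Lemma~\ref{lem:sc} applies for large $n$. The resulting finite quotient is injective on $Q_n$, so the elliptic elements of $S$ have the required orders. If $s\in S$ has axis $\ell_i$, then $s^j$ dies in this quotient exactly when $s^j\in\Lambda_i$. Since $N/\nu(s)$ is even, this happens exactly when $N/\nu(s)$ divides $j$.
\end{proof}

\section{Deciding the existence of a content function}\label{s:alg}

In this section $G_0$ is a free group with a given basis. We first observe that the data of Sect.~\ref{s:content} can be computed. Equations in two powers are solved for more general splittings in \cite[Section 5]{KM26b}; our case follows from the proofs above.

\begin{lem}\label{lem:effective}
In a balanced tower $G_j$ one can, uniformly:
\begin{enumerate}
\item compute the set $\{(i,k)\in\Z^2\mid a^ib^k=c\}$ for given $a,b,c$, as a coset of a subgroup or the empty set;
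\item for $j\ge1$, compute generators of $F(\ell)$ and $E(\ell)$ for the axis $\ell$ of a given element, and decide whether two axes lie in one orbit, finding a translating element if so.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $j$. In a free group, (1) is elementary. Assume (1) for $G_{j-1}$. It solves the membership problem for $\gen{u_j}$ and $\gen{v_j}$, so we can compute reduced and cyclically reduced forms, fixed vertices and axes in $G_j$. When $a$ and $b$ are elliptic, \eqref{eq:chain} turns (1) into a linear system over $\Z$. So we can compute the stabilizer $G_e\cap G_f$ of a segment. As in Corollary~\ref{cor:segments}(1), we can also decide whether one segment is a translate of another, and find a translating element.

Let $g$ have axis $\ell$. Compute the stabilizers of longer and longer segments of $\ell$, growing in both directions, until one is normalized by $g$. This stops by Lemma~\ref{lem:axes}(2), and the group found is $F(\ell)$. We thus obtain the constant $L$ of Lemma~\ref{lem:axes}(3), and can decide whether two axes are equal. Up to powers of $g$, there are finitely many oriented segments of length $L$ in $\ell$. Comparing these segments, for one axis or for two, gives (2).

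Finally, the distance estimates in Case 1 of Proposition~\ref{prop:D}, taken in $T$ itself, leave finitely many exponents to test. Case 2 reduces to Case 1. This completes (1).
\end{proof}

\begin{prop}\label{prop:decide}
Given a tower $G_m$ over a free group, one can decide whether it has a content function.
\end{prop}

\begin{proof}
By induction we can decide this for $G_{m-1}$. If $G_{m-1}$ has no content function, then neither does $G_m$. Otherwise $G_{m-1}$ is balanced, and Lemma~\ref{lem:effective} computes the groups $E_r$ and their marks. We know which $E_r$ are cyclic. A search using the word problem finds standard generators of each $E_r$, and expresses the marks in them.

By Proposition~\ref{prop:weights} and Lemma~\ref{lem:lattice}, it remains to decide whether $w_1,\dots,w_m$ can be chosen so that finitely many sets $\Omega=\{b_1,\dots,b_k\}$ consist of vectors primitive in their span. Each $b_i$ is a known rational vector divided by one of the $w_j$.

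Write $\ord_p$ for the $p$-adic valuation. If $\Omega$ has rank one, the condition is that $\ord_p(b_i/b_j)=0$ for all $i,j$ and all primes $p$. If $\Omega$ has rank two, it is that
$$\min_j\ord_p\det(b_i,b_j)=\min_{j,l}\ord_p\det(b_j,b_l)\qquad\text{for all $i$ and all $p$.}$$
For a fixed $p$, these conditions form a Boolean combination of linear inequalities in the integers $\ord_p(w_j)$, so their solvability is decidable. Different primes are independent. For all primes outside a computable finite set, the known ratios and non-zero determinants are $p$-adic units, and $\ord_p(w_j)=0$ is a solution. So only finitely many systems have to be checked.
\end{proof}

\section{Proof of the main results and further questions}\label{s:end}

The induction starts from the following theorem of Wise.

\begin{thm}[\cite{Wi21}, Theorem 14.26]\label{thm:omni}
Let $g_1,\dots,g_k$ be elements of infinite order in a hyperbolic virtually compact special group, no two of which have conjugate non-zero powers. There is $K\ge1$ such that, for all positive integers $e_1,\dots,e_k$, there is a finite quotient in which $g_i$ has order $Ke_i$ for each $i$.
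\end{thm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Clearly (3) implies (2), and (2) implies residual finiteness. Assume (2), and let $g^{-1}z^ag=z^b$ with $z\ne1$. In each finite quotient, $z^a$ and $z^b$ have the same order, so they generate the same subgroup of the image of $\gen z$. By separability $\gen{z^a}=\gen{z^b}$, so $|a|=|b|$. Thus (2) implies (1).

Assume (1). The tower $G*\Phi$ of Lemma~\ref{lem:tower} is balanced and residually finite. It has a content function by Proposition~\ref{prop:necessary}, and restricting this to $G$ gives (4).

Assume (4), and extend $\nu$ to the tower $G*\Phi=G_m$. The base $G_0$ satisfies (D) by Theorem~\ref{thm:products}. The elements of a finite subset of $G_0\setminus\{1\}$ are conjugate to powers of generators $g_i$ of pairwise non-conjugate maximal cyclic subgroups. For large $n$, Theorem~\ref{thm:omni} gives a finite quotient in which each $g_i$ has order $n!/\nu(g_i)$. Hence $G_0$ satisfies (O). By Propositions~\ref{prop:D} and \ref{prop:O}, every $G_j$ satisfies (D) and (O). Both properties pass to the subgroup $G$. This proves (3) and the last assertion.
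\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:alg} and Corollary~\ref{cor:roots}}]
The construction in Lemma~\ref{lem:tower} is effective, and gives a tower over a free group when the initial groups are free. The group $G$ has a content function exactly when $G*\Phi$ does. So Theorem~\ref{thm:alg} follows from Proposition~\ref{prop:decide}. The corollary follows from Lemma~\ref{lem:tower}, Proposition~\ref{prop:necessary} and Theorem~\ref{thm:main}.
\end{proof}

As an illustration, let $p,q\ge1$ and consider the one-relator groups of \cite{GW19},
$$R_{p,q}=\gen{x,y,t\mid x^2=y^2,\ t^{-1}x^{2q}t=x^{2p-1}y}.$$
The base is the Klein bottle group, and its subgroup $\Z^2$ has basis $e_1=x^2$, $e_2=x^{-1}y$. Conjugation by $x$ fixes $e_1$ and inverts $e_2$. The two edge generators have no conjugate non-zero powers in the base, so $R_{p,q}$ is balanced. By Lemmas~\ref{lem:lattice} and \ref{lem:extend}, a content function exists exactly when $qe_1$ and $pe_1\pm e_2$ are primitive in their span, that is, when $q$ divides $2p$. This much also follows from \cite{HWW20}.

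Now adjoin $s$ with $s^{-1}xs=t$. The result is a one-relator group on $x$ and $s$, in which an elliptic element of $R_{p,q}$ has become conjugate to a hyperbolic one. The axis of $t$ has stabilizer $\gen t$, so $\nu(t)$ may be chosen equal to $\nu(x)$. The new group is therefore residually finite exactly when $q$ divides $2p$.

An unbalanced group can be residually finite, as $\BS(1,2)$ shows, and our method does not cover this case.

\begin{ques}
Is residual finiteness decidable for all groups with a cyclic hierarchy over free groups?
\end{ques}

The definition of a content function does not mention a hierarchy, which suggests the following question.

\begin{ques}
Is a balanced torsion-free one-relator group residually finite if and only if it has a content function?
\end{ques}

\end{document}
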